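\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{AS}{Assumption (S)}
\newtheorem*{AEE}{Assumption (E)}
\newtheorem*{AC}{Assumption (C)}
\newtheorem*{AV}{Assumption (V)}
\newtheorem*{AM}{Assumption (M)}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\P{{\mathcal P}}
\def\C{{\mathcal C}}
\def\Q{{\mathcal Q}}
\def\K{{\mathcal K}}
\def\V{{\mathcal V}}
\def\X{{\mathcal X}}
\def\M{{\mathcal M}}
\def\RR{{\mathcal R}}

\title[Discontinuous mean field games with controlled volatility]{Mean field games with discontinuous data and controlled volatility}
\author{Claude}
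\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove existence of closed-loop equilibria for mean field games in weak formulation whose volatility depends on the control and on the population, and whose data are discontinuous in the state. Continuity is replaced by quasi-continuity with respect to the attainable laws. Uniformly elliptic games with Borel coefficients have equilibria in dimension one. They have equilibria in every dimension if the volatility has no mean field term, or if it has vanishing mean oscillation. In dimension three and higher they may have none, but in the absence of interaction through the controls a weaker kind of equilibrium always exists. We also show that the existence theorem of Carmona and Lacker fails as stated when players interact through controls that are not unique, and we recover a corrected version as a special case.
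\end{abstract}

\maketitle

\section{Introduction}

Mean field games were introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC} to describe large symmetric stochastic differential games through one representative player. The problem studied here has three steps:
\begin{enumerate}
\item Freeze a law $\mu$ on path space and a flow $q=(q_t)$ of laws describing the actions of the population.
\item Solve the control problem
\[
\begin{cases}
\sup_\alpha\E\left[\int_0^T\big(f_1(t,X,\mu,\alpha_t)+f_2(t,X,\mu,q_t)\big)dt+g(X,\mu)\right],\\
dX_t=b(t,X,\mu,\alpha_t)dt+\sigma(t,X,\mu,\alpha_t)dW_t .
\end{cases}
\]
\item Require that an optimal state and control reproduce $(\mu,q)$.
\end{enumerate}

Two probabilistic existence theories are relevant. The first is the weak formulation of Carmona and Lacker \cite{CL}. It needs no continuity in the state, but $\sigma$ may depend neither on $\alpha$ nor on $\mu$, so that all controlled laws are equivalent to a single reference law. Possama\"{\i} and Tangpi \cite{PT} developed this approach through McKean--Vlasov BSDEs, and Horst and Sato \cite{HS} recently extended it to unbounded controls. Both keep the restriction on $\sigma$.

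The second theory uses controlled martingale problems. Lacker \cite{La} allows $\sigma$ to depend on $(\mu,\alpha)$, and Barrasso and Touzi \cite{BT} add path dependence and common noise. These results require the data to be continuous in the state. They also require the state equation to be Lipschitz, or well posed for every control. For analytic results on controlled diffusion, see \cite{CJK,IR,SS}.

This paper gives an existence theorem, Theorem \ref{th:main}, which allows discontinuous data together with a volatility depending on $(\mu,\alpha)$. The data need only be \emph{quasi-continuous}, that is, close to continuous functions in measure, uniformly over the attainable laws. In the setting of \cite{CL} this permits every Borel function of the path. Under uniform ellipticity it permits every Borel function of $(t,X_t)$, every bounded Borel interaction kernel, and threshold prizes at the terminal time. In dimension one, for instance, Theorem \ref{th:markov} requires no regularity of $b$, $\sigma$, $f_1$ or $f_2$ in time or state.

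One might hope simply to insert $(\mu,\alpha)$ into $\sigma$ in \cite[Theorem 3.5]{CL} and change nothing else. Theorem \ref{th:counter} exhibits three independent obstructions. A Borel function of the path can read $\mu$ from the quadratic variation. Every failure of weak uniqueness for a uniformly elliptic equation gives rise to a game without equilibrium. Finally, the theorem of \cite{CL} is itself false as stated, even with $\sigma=I$, if the players interact through their controls and the Hamiltonian has several maximizers. Corollary \ref{co:CL} supplies the missing hypothesis, which holds in the applications of \cite{CL}.

Several of our tools are borrowed. Relaxed controls and their purification go back to \cite{ENJ,HL} and were brought to mean field games in \cite{La}. Measure-valued flows of control laws appear in \cite{CL,Dj}. Quasi-continuity comes from the theory of sublinear expectations \cite{DHP}, and its link with Krylov's estimate is in \cite{HWZ}. Our results assume a compact control space, so they do not contain the results of \cite{La,HS} on unbounded controls.

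Section \ref{se:app} presents two models. Section \ref{se:mfg} states the assumptions and the main results. Section \ref{se:disc} explains how to check the assumptions, and Section \ref{se:rev} does so for the two models. The existence and nonexistence theorems are proved in Sections \ref{se:proof} and \ref{se:counter}.

\section{Applications}\label{se:app}

\subsection{A contest with risk taking}
Each player chooses an effort $a_t$ and a level of risk $v_t$, with $(a_t,v_t)$ in a compact convex subset of $\R\times(0,\infty)$. The player's score follows
\[
dX_t=a_t\,dt+\sqrt{v_t}\;s\big(t,X_t,\mu_t(-\infty,X_t]\big)\,dW_t ,
\]
where $\mu_t$ is the law of the scores at time $t$. The factor $s$ depends on the player's rank and may jump as the score crosses certain levels. A prize goes to those who finish above the average, so the objective is
\[
P\Big(X_T\ge\int y\,\mu_T(dy)\Big)-\E\int_0^Tk(t,X_t,a_t,v_t)\,dt .
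\]
Ranking games with diffusion control are studied in \cite{AKWZ}. Here the volatility is at once controlled, population dependent and discontinuous.

\subsection{Price impact}
In the model of \cite[Section 2.1]{CL}, an inventory follows $dX_t=\alpha_tdt+\sigma dW_t$. Trading at rate $a$ costs $\ell(a)$, where $\ell$ is convex and continuously differentiable. The interaction enters through the running reward $\gamma X_t\int\ell'\,dq_t$, where $q_t$ is the law of the trading rates. Since $\ell$ need not be strictly convex, optimal rates need not be unique.

\section{Mean field games}\label{se:mfg}

\subsection{Construction of the mean field game}
Let $\C=C([0,T];\R^d)$, with the supremum norm. Spaces $\P(E)$ of probability measures carry the weak topology. A function of $(t,x)\in[0,T]\times\C$ is \emph{progressive} if it is Borel and is unchanged when $x$ is replaced by $x_{\cdot\wedge t}$.

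For a compact metric space $E$, let $\V(E)$ be the set of measures on $[0,T]\times E$ whose first marginal is Lebesgue measure. It is convex, compact and metrizable under weak convergence. Integrals of bounded functions that are Borel in $t$ and continuous on $E$ are continuous on $\V(E)$; see \cite{JM}.

The control space $A$ is a compact metric space. Players interact through the law of their states and through the law of a statistic $\kappa(t,X,\alpha_t)$ with values in a compact metric space $B$. The choice $\kappa(t,x,a)=a$ gives the law of the control. If $B$ is a single point, there is \emph{no interaction through the controls}.

Fix an initial law $\lambda_0\in\P(\R^d)$ and a nonempty convex compact set $\Q\subset\P(\C)$ of candidate laws. We write
\[
b=b_0+\sigma\theta,\qquad c=\sigma\sigma^\top,
\]
where $b_0$ and $\theta$ take values in $\R^d$ and $\sigma$ in $\R^{d\times d}$. The setting of \cite{CL} corresponds to $b_0=0$ and $\sigma=\sigma(t,x)$.

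Let $(X,\Lambda)$ be the canonical element of $\Omega=\C\times\V(A)$, with its natural filtration, and write $\Lambda(dt,da)=\Lambda_t(da)dt$ with $(\Lambda_t)$ predictable. For $\mu\in\Q$, let $\RR(\mu)$ be the set of $P\in\P(\Omega)$ under which $X_0$ has law $\lambda_0$ and
\[
M_t=X_t-X_0-\int_0^t\!\int_Ab(s,X,\mu,a)\Lambda_s(da)ds
\]
is a local martingale with quadratic variation $\int_0^t\int_Ac(s,X,\mu,a)\Lambda_s(da)ds$. Thus $\RR(\mu)$ contains all weak solutions of the state equation, for all strict or relaxed controls.

\begin{AS}[Standing assumptions]\ 
\begin{enumerate}[(S.1)]
\item The functions $b_0,\theta,\sigma,f_1$ of $(t,x,\mu,a)$ are progressive in $(t,x)$ and continuous in $a$, and $\theta$ is bounded. The function $f_2(t,x,\mu,q)$ is progressive in $(t,x)$ and continuous in $q\in\P(B)$. The function $g(x,\mu)$ is Borel in $x$. The map $\kappa:[0,T]\times\C\times A\to B$ is progressive and continuous.
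\item For each $\mu\in\Q$, the set $\RR(\mu)$ is nonempty, and $P\circ X^{-1}\in\Q$ for all $P\in\RR(\mu)$.
\item We have $|f_1|+|f_2|+|g|\le\psi(x)$ and $|b_0|+|\sigma|^2\le\Sigma(t,x)$, where $\psi$ is Borel, $\Sigma$ is progressive, and
\[
\lim_{N\to\infty}\sup_{m\in\Q}\int_\C\Big(\psi1_{\{\psi>N\}}+1\wedge\int_0^T\Sigma1_{\{\Sigma>N\}}dt\Big)dm=0 .
\]
\end{enumerate}
\end{AS}

Set $\M=\V(\P(B))$, and identify a measurable flow $q:[0,T]\to\P(B)$ with $\delta_{q_t}(dq)dt\in\M$. For $(\mu,\nu)\in\Q\times\M$ define
\begin{align*}
J(\mu,\nu,P)&=\E^P\Big[\int f_1(t,X,\mu,a)\Lambda(dt,da)+\int f_2(t,X,\mu,q)\nu(dt,dq)+g(X,\mu)\Big],\\
V(\mu,\nu)&=\sup_{P\in\RR(\mu)}J(\mu,\nu,P).
\end{align*}
A \emph{feedback} is a progressive map $\beta:[0,T]\times\C\to\P(A)$. It is \emph{strict} if its values are point masses, and we then regard it as $A$-valued. Let $\RR(\mu,\beta)$ be the set of $P\in\RR(\mu)$ under which $\Lambda_t=\beta(t,X)$ a.e.

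\begin{definition}\label{de:sol}
A pair $(\mu,q)$ is a \emph{solution of the MFG} if there are a strict feedback $\alpha$ and $P\in\RR(\mu,\alpha)$ such that
\begin{equation}\label{eq:cons}
P\circ X^{-1}=\mu,\qquad P\circ\kappa(t,X,\alpha(t,X))^{-1}=q_t\quad\text{for a.e. }t,
\end{equation}
and $J(\mu,q,P)=V(\mu,q)$.
\end{definition}

\subsection{Existence}
For a function $h(t,x,\mu,k)$, with $k$ in a compact metric space, put
\[
[h]=\sup_{m,\mu\in\Q}\int_\C\int_0^T1\wedge\sup_k|h(t,x,\mu,k)|\,dt\,m(dx).
\]
We call $h$ \emph{quasi-continuous} if $[h-h_n]\to0$ for some bounded, jointly continuous, progressive functions $h_n$. For a function of $(x,\mu)$, such as $g$, we use the same definition without the time variable.

\begin{AEE}
The functions $b_0,\theta,\sigma,f_1,f_2$ and $g$ are quasi-continuous.
\end{AEE}

Fix $(t,x,\mu)$ and write $\chi(a)=(b,c)(t,x,\mu,a)$. Call $\lambda\in\P(A)$ \emph{efficient} if $\int f_1d\lambda\ge f_1(a)$ for every $a$ such that $\chi(a)=\int\chi\,d\lambda$.

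\begin{AC}
For every $(t,x,\mu)$:
\begin{enumerate}[(C.1)]
\item The set $\{(\chi(a),r):a\in A,\ r\le f_1(t,x,\mu,a)\}$ is convex.
\item The map $\kappa(t,x,\cdot)$ is constant on the support of each efficient $\lambda$.
\end{enumerate}
\end{AC}

Condition (C.2) is void if there is no interaction through the controls.

The last assumption concerns only $(b_0,\sigma)$. A function $h(t,y,\mu,k)$, with $y\in\R^d$, is \emph{continuous in measure} if $\mu_n\to\mu$ implies
\[
\sup_k|h(\cdot,\cdot,\mu_n,k)-h(\cdot,\cdot,\mu,k)|\to0
\]
locally in Lebesgue measure on $[0,T]\times\R^d$. Continuity in $(\mu,k)$ for each $(t,y)$ is sufficient.

We say that $c(t,y,\mu,a)$ is \emph{VMO} if for each $\mu$ it extends to $t\in\R$, with the same ellipticity bounds, in such a way that for every ball $D$
\[
\lim_{r\to0}\ \sup_{t\in\R,\,y\in D}\ r^{-d-2}\int_{Q_r(t,y)}\sup_a|c(z,\mu,a)-\bar c(a)|\,dz=0 .
\]
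Here $Q_r(t,y)=(t,t+r^2)\times\{y':|y'-y|<r\}$, and $\bar c(a)$ is the average of $c(\cdot,\mu,a)$ over this cylinder. Continuity in $(t,y,a)$ is sufficient.

\begin{AV}
At least one of the following holds.
\begin{enumerate}[(V.1)]
\item The pair $(b_0,\sigma)$ does not depend on $\mu$.
\item The pair $(b_0,\sigma)$ does not depend on $a$, and for each $\mu$ uniqueness in law holds for $dX_t=b_0dt+\sigma dW_t$ with initial law $\lambda_0$.
\item The pair $(b_0,\sigma)$ is Lipschitz in $x$ and bounded at $x=0$, uniformly in $(t,\mu,a)$.
\item We have $b_0=0$. The matrix $c=c(t,x_t,\mu,a)$ is continuous in measure and satisfies $\delta I\le c\le\delta^{-1}I$ for some $\delta>0$. Either $d=1$ or $c$ is VMO.
\end{enumerate}
\end{AV}

Without (V), a feedback may admit several weak solutions, and Definition \ref{de:sol} lets a deviating player pick the best one. The next notion asks only that no deviation \emph{guarantee} a gain. It is in the spirit of the endogenous sharing rules of Simon and Zame \cite{SZ}.

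\begin{definition}
A feedback $\beta$ is \emph{regular} if $\int\phi\,d\beta(t,x)$ is quasi-continuous for all $\phi\in C(A)$ and $\RR(\mu,\beta)\neq\emptyset$ for all $\mu\in\Q$. A pair $(\mu,q)$ is a \emph{guarded solution} if there are a strict feedback $\alpha$ and $P\in\RR(\mu,\alpha)$ which satisfy \eqref{eq:cons} and
\[
J(\mu,q,P)\ge\underline V(\mu,q):=\sup_{\beta\text{ regular}}\ \inf_{P'\in\RR(\mu,\beta)}J(\mu,q,P').
\]
\end{definition}

In a guarded solution, no regular feedback with a well-posed state equation is a profitable deviation.

\begin{theorem}\label{th:main}
Suppose (S), (E) and (C) hold.
\begin{enumerate}[(i)]
\item If (V) holds, the MFG has a solution.
\item If there is no interaction through the controls, the MFG has a guarded solution, whether or not (V) holds.
\end{enumerate}
\end{theorem}

The hypotheses become explicit in the uniformly elliptic case. For $\delta\in(0,1]$, let $\Q_\delta$ be the set of laws of It\^o processes with initial law $\lambda_0$, drift bounded by $1/\delta$, and diffusion matrix between $\delta I$ and $\delta^{-1}I$. This set is well known to be convex and compact.

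\begin{AM}
We have $\Q=\Q_\delta$ and $b_0=0$, and $\kappa$ is as in (S.1). The functions $b,\sigma,f_1,f_2$ depend on $x$ only through $y=x_t$. They are Borel in $(t,y)$, continuous in $a$ or $q$, and continuous in measure. The function $g$ is Borel in $x$ and quasi-continuous, for example jointly continuous. For some $C>0$ and $p\ge1$, the law $\lambda_0$ has a finite moment of order $p$, and
\[
|b|\le1/\delta,\qquad\delta I\le c\le\delta^{-1}I,\qquad|f_1|+|f_2|+|g|\le C(1+\|x\|^p).
\]
\end{AM}

\begin{theorem}\label{th:markov}
Suppose (M) and (C) hold. The MFG has a solution in each of the following cases:
\begin{enumerate}[(a)]
\item $d=1$;
\item $\sigma$ does not depend on $\mu$;
\item $c$ is VMO;
\item $\sigma$ does not depend on $a$, and uniqueness in law holds for the equation $dX_t=\sigma(t,X_t,\mu)dW_t$, for each $\mu$.
\end{enumerate}
If $\sigma$ does not depend on $a$ and is H\"older in $y$, uniformly in $(t,\mu)$, then a solution also exists for $g=G(x_T,\mu)$ with $G(y,\mu)$ merely Borel in $y$ and continuous in $\mu$.

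If there is no interaction through the controls, a guarded solution exists without any of (a)--(d). Every Borel feedback of the form $\beta(t,x_t)$ is regular.
\end{theorem}

We next specialize to the setting of \cite{CL}. There $A$ is also convex, $\sigma=\sigma(t,x)$ is invertible, $\theta=\sigma^{-1}b$ is bounded, and the driftless equation has a unique solution. As usual, we understand this to include uniqueness in law. The law $\X$ of that solution satisfies $\int\psi^2d\X<\infty$.

The data of \cite{CL} are Borel in $x$. They are sequentially continuous in $(\mu,q,a)$ on the laws $\mu$ equivalent to $\X$, for the topology $\tau_\psi$ generated by Borel test functions of growth at most $\psi$. The convexity assumption of \cite{CL} is that each of the following sets is convex:
\[
A(t,x,\mu,z)=\arg\max_{a\in A}\big\{f_1(t,x,\mu,a)+z\cdot\theta(t,x,\mu,a)\big\},\qquad z\in\R^d .
\]

\begin{corollary}\label{co:CL}
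Suppose the hypotheses of \cite[Theorem 3.5]{CL} hold. Suppose also that $f_2$ depends on the law of the control only through its image under a continuous map $\kappa:A\to B$ which is constant on each set $A(t,x,\mu,z)$. Then the conclusion of that theorem holds.
\end{corollary}

The added hypothesis holds if the maximizers are unique, and it holds if there is no interaction through the controls.

\subsection{Nonexistence}
None of (C.2), (E) and (V) can be removed from Theorem \ref{th:main}(i).

\begin{theorem}\label{th:counter}\ 
\begin{enumerate}[(i)]
\item There is a game with $d=2$, $\sigma=I$ and $b=a$ which satisfies all the hypotheses of \cite[Theorem 3.5]{CL} and has no solution.
\item There is a game with $d=1$ and $\sigma=\sigma(\mu)$ which has no solution, although it satisfies all the hypotheses of Theorem \ref{th:markov}(a) except that $g=g(x)$ is merely Borel on $\C$.
\item Let $c^0(t,y)$ be Borel, with $\delta I\le c^0\le\delta^{-1}I$. Suppose the equation $dX_t=c^0(t,X_t)^{1/2}dW_t$ has two weak solutions with the same starting point and different laws at time $T$. Then there is a game which satisfies (M) and (C) and has no solution. Its volatility is uncontrolled, and each $c(\cdot,\cdot,\mu)$ is either equal to $c^0$ or Lipschitz in $y$.
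\end{enumerate}
\end{theorem}

Part (iii) is a converse to Theorem \ref{th:markov}(d). In every dimension $d\ge3$, Nadirashvili \cite{Na} (see also \cite{Sa}) constructed a time-homogeneous $c^0$ for which uniqueness in law fails. Uniqueness of the one-dimensional marginals from all starting points implies uniqueness in law \cite[Theorem 6.2.3]{SV}. Hence (iii) applies to this $c^0$ for some $T$, and Theorem \ref{th:markov}(a) does not extend to $d\ge3$.

\section{Discussion of the assumptions and examples}\label{se:disc}

\subsection{Assumption (C)}
Condition (C.1) is Filippov's condition. It holds if $A$ is convex, $(b,c)$ is affine in $a$, and $f_1$ is concave in $a$. If $f_1$ is moreover strictly concave, then efficient measures are point masses, and (C.2) holds for every $\kappa$.

The convexity assumption of \cite{CL} concerns subsets of $A$ and looks different, but it implies (C.1).

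\begin{lemma}\label{le:convex}
Suppose $A$ is a compact convex subset of a normed space and $(b_0,\sigma)$ does not depend on $a$. If all the sets $A(t,x,\mu,z)$ are convex, then (C.1) holds.
\end{lemma}

\begin{proof}
Suppress $(t,x,\mu)$. Let $\lambda\in\P(A)$ and $v=\int\theta\,d\lambda$. The correspondence $a\mapsto A(n(v-\theta(a)))$ has a closed graph and nonempty convex values, so it has a fixed point $a_n$. Comparing the Hamiltonian at $a_n$ with its $\lambda$-average gives
\[
f_1(a_n)\ge\int f_1d\lambda+n|v-\theta(a_n)|^2 .
\]
Any limit point $a$ of $(a_n)$ therefore satisfies $\theta(a)=v$ and $f_1(a)\ge\int f_1d\lambda$.
\end{proof}

\subsection{Assumption (E)}
Since $\Q$ is tight, truncation and uniform continuity on compact sets give the following rule. A continuous progressive function of $(t,x,\mu,k)$ and of finitely many quasi-continuous functions is quasi-continuous. In particular, (E) implies that $b$ and $c$ are quasi-continuous. Discontinuous examples come from the next lemma.

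\begin{lemma}\label{le:lusin}
Let $\rho$ be a finite measure on a Polish space $S$, and let the map $\pi:[0,T]\times\C\to S$ be continuous and progressive. Suppose the images of $dt\otimes m$ under $\pi$, for $m\in\Q$, are uniformly absolutely continuous with respect to $\rho$. Let $H(s,\mu,k)$ be Borel in $s$ and continuous in $k\in K$, with $K$ compact metric. Suppose that $\mu_n\to\mu$ implies
\[
\sup_k|H(\cdot,\mu_n,k)-H(\cdot,\mu,k)|\to0\quad\text{in $\rho$-measure}.
\]
Then $H(\pi(t,x),\mu,k)$ is quasi-continuous. The same holds without the time variable.
\end{lemma}

\begin{proof}
The map $\mu\mapsto H(\cdot,\mu,\cdot)$ is continuous from $\Q$ to $L^0(\rho;C(K))$. Its range is compact, so truncating $H$ at a high level changes it only on a set of small $\rho$-measure, uniformly in $\mu$. The truncated map is continuous into $L^1(\rho;C(K))$, where bounded continuous functions are dense. A partition of unity on $\Q$ approximates it, uniformly in $\mu$, by a finite sum $\sum_i\phi_i(\mu)H_i(s,k)$ of bounded continuous functions. By uniform absolute continuity, an error that is small in $\rho$-measure is small for $[\,\cdot\,]$.
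\end{proof}

We use three results of Krylov \cite[Chapter 2, Sections 3, 6 and 10]{Kr}.
\begin{enumerate}[(K.1)]
\item For $m\in\Q_\delta$ and Borel $h$, we have $\E^m\int_0^T|h(t,X_t)|dt\le C\|h\|_{L^{d+1}}$, where $C=C(d,\delta,T)$.
\item An SDE with bounded Borel coefficients depending on $(t,X_t)$ and a uniformly elliptic diffusion matrix has a weak solution.
\item For an It\^o process with the bounds defining $\Q_\delta$, It\^o's formula holds for functions in $W^{1,2}_p$, $p>d+1$, of a bounded cylinder, up to the exit time.
\end{enumerate}
By (K.1) and tightness, Lemma \ref{le:lusin} applies to $\Q_\delta$ with $\pi(t,x)=(t,x_t)$ and $\rho=dt\otimes N(0,I)$. Thus a Borel function of $(t,x_t)$ that is continuous in $k$ and continuous in measure is quasi-continuous.

\begin{example}[Borel kernels]\label{ex:kernel}
Let $F$ be bounded and Borel, and put
\[
H(t,y,\mu)=\int F(t,y,y')\mu_t(dy').
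\]
Then $H$ is continuous in measure on $\Q_\delta$. Indeed, fix $y$ and approximate $F(\cdot,y,\cdot)$ in $\rho$-measure by uniformly bounded continuous functions. By (K.1) and tightness, the error in $H(\cdot,y,\mu)$ is small in $L^1(0,T)$, uniformly in $\mu$. So $\mu\mapsto H(\cdot,y,\mu)$ is continuous into $L^1(0,T)$, and dominated convergence in $y$ finishes the argument. This covers the rank $\mu_t(-\infty,y]$ and the mass of a ball centered at $y$.
\end{example}

Estimate (K.1) says nothing about a fixed time, and the law of $X_T$ can be singular \cite{FK}. This is why (M) treats $g$ separately. Threshold prizes are nevertheless allowed.

\begin{example}[Thresholds]\label{ex:threshold}
Let $e$ be a unit vector and let $L:\Q_\delta\to\R$ be continuous. Then $g(x,\mu)=1_{\{e\cdot x_T\ge L(\mu)\}}$ is quasi-continuous. To see this, fix $l\in\R$, and put $Y_t=e\cdot X_t-l$ and $s=T-t+\epsilon^2$. Under a driftless law in $\Q_\delta$, It\^o's formula shows that
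\[
s^{-\delta^2/2}\exp\big(-\delta Y_t^2/(2s)\big)
\]
is a supermartingale. Hence $|Y_T|\le\epsilon$ has probability at most $C\epsilon^{\delta^2}$. Girsanov's theorem and the Cauchy--Schwarz inequality give the bound $C\epsilon^{\delta^2/2}$ for all laws in $\Q_\delta$, uniformly in $l$. So $g$ is approximated by replacing the step with a continuous ramp of width $\epsilon$.
\end{example}

\section{Applications revisited}\label{se:rev}

\subsection{The contest}
Assume that $\lambda_0$ has a finite mean. Let $s(t,y,r)$ be Borel in $(t,y)$, continuous in $r$, and bounded between two positive constants. Let $k$ be bounded, Borel in $(t,y)$, and continuous and convex in $(a,v)$. Then $(b,c)=(a,vs^2)$ is affine in the control, so (C) holds. The mean of $\mu_T$ is continuous on $\Q_\delta$, so Examples \ref{ex:kernel} and \ref{ex:threshold} give (M). By Theorem \ref{th:markov}(a), the contest has a solution.

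\subsection{Price impact}
The maximizers of $a\mapsto za-\ell(a)$ form an interval on which $\ell'$ is constant. The interaction depends on $q_t$ only through its image under $\kappa=\ell'$. Corollary \ref{co:CL} therefore applies under the assumptions of \cite[Section 6.1]{CL}. It also applies to the flocking models of \cite{CL}, which have no interaction through the controls. The existence claims for those models are thus unaffected by Theorem \ref{th:counter}(i).

\section{Proofs of the existence theorems}\label{se:proof}

Assumptions (S), (E) and (C) are in force until Section \ref{se:special}. Let
\[
\K=\{P\in\P(\Omega):P\circ X^{-1}\in\Q\}.
\]
This set is convex, compact and metrizable, and it contains every $\RR(\mu)$.

\subsection{The control problem}

\begin{lemma}\label{le:girsanov}
Fix $\mu$, and let $\vartheta(t,x,a)$ be bounded, progressive and continuous in $a$. There is a bijection $P\mapsto P'$ from $\RR(\mu)$ onto the set defined in the same way with drift $b+\sigma\vartheta$. The measures $P$ and $P'$ are equivalent. The moments of $dP'/dP$ and of its inverse are bounded in terms of $T$ and $\sup|\vartheta|$, and
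\[
\|P-P'\|_{TV}^2\le\E^P\int_0^T\sup_a|\vartheta(t,X,a)|^2dt .
\]
\end{lemma}

\begin{proof}
Put $\bar c_t=\int c\,d\Lambda_t$ and $\zeta_t=\int\sigma\vartheta\,d\Lambda_t$. For every $v\in\R^d$, the Cauchy--Schwarz inequality gives $|v\cdot\zeta_t|^2\le\sup_a|\vartheta|^2\,v^\top\bar c_tv$. Let $\eta_t$ be the pseudo-inverse of $\bar c_t$ applied to $\zeta_t$. It follows that $\zeta_t=\bar c_t\eta_t$ and $\eta_t^\top\bar c_t\eta_t\le\sup_a|\vartheta|^2$.

Let $dP'/dP$ be the stochastic exponential of $\int\eta\cdot dM$. The claims follow from Girsanov's theorem and Pinsker's inequality. The inverse map is obtained from $-\vartheta$.
\end{proof}

\begin{lemma}\label{le:closed}
The function $J$ is continuous on $\Q\times\M\times\K$. The correspondence $\RR$ has convex values and a closed graph. If $\beta$ is regular, $\RR(\cdot,\beta)$ has a closed graph. Consequently $V$ is attained and upper semicontinuous, $\underline V$ is lower semicontinuous, and $\underline V\le V$.
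\end{lemma}

\begin{proof}
Truncating $f_1$, $f_2$ and $g$ at level $N$ changes $J$ by an amount that tends to zero uniformly as $N\to\infty$, by (S.3). By (E), the truncated functions can be replaced by bounded continuous ones, again with a uniformly small error. So $J$ is a uniform limit of continuous functions.

Now let $h(t,x,\mu,a)$ be quasi-continuous with $|h|\le C(1+\Sigma)$, and put
\[
I^\mu_h(t)=\int_0^t\!\int_Ah(s,X,\mu,a)\Lambda_s(da)ds .
\]
Truncate $h$ at level $C(1+N)$ and argue as before. This gives a bounded continuous $\tilde h$ for which $\sup_t|I^\mu_h-I^\mu_{\tilde h}|$ is small in probability, uniformly over $\mu\in\Q$ and $P\in\K$. The path $I^\mu_{\tilde h}$ is a continuous function of $(\mu,X,\Lambda)$. Therefore, if $\mu_n\to\mu$ and $P_n\to P$ in $\K$, then
\begin{equation}\label{eq:joint}
P_n\circ(X,\Lambda,I^{\mu_n}_h)^{-1}\to P\circ(X,\Lambda,I^\mu_h)^{-1}.
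\end{equation}

Suppose $P_n\in\RR(\mu_n)$, and take $h=(b,c)$. A limit in law of continuous local martingales is a local martingale in the filtration of any adapted processes that converge jointly with them \cite[Proposition IX.1.17]{JS}. Applying this to $M$ and $MM^\top-I_c$ gives $P\in\RR(\mu)$.

If also $P_n\in\RR(\mu_n,\beta)$, take $h=\phi(a)-\int\phi\,d\beta(t,x)$ with $\phi\in C(A)$. Then $I_h=0$ under each $P_n$, hence under $P$, and so $P\in\RR(\mu,\beta)$.

The stopping times $\tau_N=T\wedge\inf\{t:\int_0^t\Sigma(s,X)ds\ge N\}$ localize $M$ and $MM^\top-I_c$ under every $P\in\RR(\mu)$. So $\RR(\mu)$ is defined by linear constraints and is convex.

Finally, the maximum of a continuous function over a correspondence with nonempty values and compact graph is upper semicontinuous, and the minimum is lower semicontinuous. A supremum of lower semicontinuous functions is lower semicontinuous.
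\end{proof}

\begin{lemma}\label{le:pure}
Let $(\mu,\nu)\in\Q\times\M$ and $P\in\RR(\mu)$.
\begin{enumerate}[(a)]
\item There are a strict feedback $\alpha$ and $P^\alpha\in\RR(\mu,\alpha)$ with the same state law as $P$, such that $J(\mu,\nu,P^\alpha)\ge J(\mu,\nu,P)$.
\item If $P$ is optimal, then $\kappa(t,X,a)=\kappa(t,X,\alpha(t,X))$ for $\Lambda$-a.e. $(t,a)$, $P$-a.s.
\end{enumerate}
\end{lemma}

\begin{proof}
Disintegrate the law of $(t,X_{\cdot\wedge t},a)$ under $P(d\omega)\Lambda(dt,da)$ with respect to its first two coordinates. This gives a feedback $\hat\Lambda$ with
\[
\E^P\int h(t,X,a)\Lambda(dt,da)=\E^P\int_0^T\!\int_Ah(t,X,a)\hat\Lambda(t,X)(da)\,dt
\]
for all nonnegative progressive $h$. After stopping at $\tau_N$, this identity shows that $X$ has drift $\int b\,d\hat\Lambda$ in its own filtration. The quadratic variation is adapted to that filtration, so its density is $\int c\,d\hat\Lambda$.

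The set in (C.1) is closed and convex, so it contains $\int(\chi,f_1)d\hat\Lambda$. By the measurable maximum theorem \cite[Theorem 18.19]{AB}, there is a strict feedback $\alpha$ that maximizes $f_1$ over $\{a:\chi(a)=\int\chi\,d\hat\Lambda\}$. It satisfies $f_1(\alpha)\ge\int f_1d\hat\Lambda$. The law $P^\alpha$ of $(X,\delta_{\alpha(t,X)}dt)$ under $P$ proves (a).

If $P$ is optimal, then $f_1(\alpha)=\int f_1d\hat\Lambda$ a.e. So $\frac12(\hat\Lambda+\delta_\alpha)$ is efficient a.e., and (C.2) gives (b).
\end{proof}

\subsection{Continuity of the value}

\begin{proposition}\label{pr:value}
Under (V), the function $V$ is continuous.
\end{proposition}

By Lemma \ref{le:closed}, only lower semicontinuity is in question. In the first three cases, let $(\mu_n,\nu_n)\to(\mu,\nu)$. Using Lemma \ref{le:pure}, fix a strict feedback $\alpha$ and a law $P\in\RR(\mu,\alpha)$ that is optimal for $(\mu,\nu)$. Since $J$ is continuous, it is enough to find $P_n\in\RR(\mu_n)$ with $P_n\to P$, or else to show that $V=\underline V$.

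\begin{proof}[Proof under (V.1)]
Apply Lemma \ref{le:girsanov} to $P$ with $\vartheta=\theta(\cdot,\mu_n,\cdot)-\theta(\cdot,\mu,\cdot)$. This gives $P_n\in\RR(\mu_n)$. By quasi-continuity, $\sup_a|\vartheta|\to0$ in $dt\otimes P$-measure. So $P_n\to P$ in total variation.
\end{proof}

\begin{proof}[Proof under (V.2)]
By (S.2), Girsanov's theorem and uniqueness in law, $\RR(\mu',\beta)$ is a singleton for every $\mu'\in\Q$ and every feedback $\beta$. In particular, continuous feedbacks are regular.

Apply Lusin's theorem and Dugundji's extension theorem \cite{Du} on the space of stopped paths $(t,x_{\cdot\wedge t})$. This yields continuous feedbacks $\beta_j$ that equal $\delta_\alpha$ outside sets of $dt\otimes P$-measure $1/j$. Let $P^j$ be the element of $\RR(\mu,\beta_j)$. By Lemma \ref{le:girsanov}, with $\vartheta=\int\theta\,d\beta_j-\theta(\alpha)$, the state law of $P^j$ converges to that of $P$ in total variation. Hence $P^j\to P$ weakly, and
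\[
\underline V(\mu,\nu)\ge\lim_jJ(\mu,\nu,P^j)=V(\mu,\nu).\qedhere
\]
\end{proof}

\begin{proof}[Proof under (V.3)]
Put $\alpha_t=\alpha(t,X)$. On an extension of $(\Omega,P)$, write $dX_t=b\,dt+\sigma dW_t$. Let $P^0$ be the equivalent measure under which $W^0=W+\int\theta\,dt$ is a Wiener process. With the same process $(\alpha_t)$, solve
\[
dX^n_t=b_0(t,X^n,\mu_n,\alpha_t)dt+\sigma(t,X^n,\mu_n,\alpha_t)dW^0_t,\qquad X^n_0=X_0 .
\]
The process $X$ solves this equation with $\mu$ in place of $\mu_n$. Along $X$, the coefficients converge in measure by (E), and they are bounded by $C(1+\|X\|)$. The usual stability estimate for Lipschitz equations gives $\|X^n-X\|\to0$ in probability.

Let $D_n$ be the stochastic exponential of $\int\theta(t,X^n,\mu_n,\alpha_t)\cdot dW^0_t$ at time $T$. Let $P_n$ be the law of $(X^n,\delta_{\alpha_t}dt)$ under $D_nP^0$. Then $P_n\in\RR(\mu_n)$, so its state law belongs to $\Q$ by (S.2). Since $\E^{P^0}[D_n^{-1}]$ is bounded, every bounded continuous $\tilde\theta$ satisfies
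\[
\E^{P^0}\int_0^T1\wedge\sup_a|\theta-\tilde\theta|(t,X^n,\mu_n,a)\,dt\le C[\theta-\tilde\theta]^{1/2}.
\]
It follows that $\theta(t,X^n,\mu_n,\alpha_t)\to\theta(t,X,\mu,\alpha_t)$ in measure. Hence $D_n\to dP/dP^0$ in $L^1(P^0)$, and $P_n\to P$.
\end{proof}

Under (V.4) the state equation need not be well posed for every control. We first treat one period with Markovian data, and then reduce to that case.

\begin{lemma}\label{le:oneperiod}
Suppose (V.4) holds, and let $0\le s<s'\le T$. Let $\mu_e\in\Q$ and $y_e\in\R^d$ depend continuously on a parameter $e$ in a metric space. Let $b_e(a)$, $F_e(a)$ and $G_e(y)$ be bounded and jointly continuous. Consider all relaxed controls on $[s,s']$ with $X_s=y_e$, drift $b_e(a)$ and diffusion matrix $c(t,X_t,\mu_e,a)$. Then
\[
w(e)=\max\E\Big[\int_s^{s'}\!\int_AF_e(a)\Lambda_t(da)dt+G_e(X_{s'})\Big]
\]
is continuous, and the set of maximizers has a closed graph.
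\end{lemma}

\begin{proof}
Let $e_n\to e$. The admissible sets are nonempty by (K.2). The laws involved are tight and satisfy (K.1) with a common constant. So Lemma \ref{le:lusin} and the proof of Lemma \ref{le:closed} apply to them. The admissible sets therefore have a closed graph, also under the constraint $\Lambda_t=\beta(t,X_t)$ for a fixed Borel $\beta$, and $w$ is upper semicontinuous. It remains to show that $\liminf w(e_n)\ge w(e)$.

\emph{The case $d=1$.} Take an optimal law for $e$, and let $\beta(t,y)=\E[\Lambda_t\,|\,X_t=y]$. By Gy\"ongy's theorem \cite{Gy}, the SDE whose drift and diffusion matrix are averaged by $\beta$ has a weak solution with the same one-dimensional marginals. This solution is also optimal. It is unique in law, because in dimension one uniqueness holds for bounded Borel coefficients with a uniformly positive diffusion coefficient \cite[Exercise 7.3.3]{SV}.

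By (K.2), the feedback $\beta$ admits a solution $P_n$ for each $e_n$. By the closed graph property, $P_n$ converges to the unique solution for $e$. Its reward therefore tends to $w(e)$.

\emph{The VMO case.} Fix $\epsilon>0$. Choose a ball $D$ in which all the processes involved remain with probability at least $1-\epsilon$. Choose a smooth $G$ with $|G-G_e|\le\epsilon$ on $\bar D$. Let $p>d+1$. By the theorem of Dong, Krylov and Li \cite[Theorem 1.1 and Remark 1.3]{DKL}, the Bellman equation
\[
\partial_tu+\max_{a\in A}\Big\{\tfrac12\mathrm{tr}\big(c(t,y,\mu_e,a)\nabla^2u\big)+b_e(a)\cdot\nabla u+F_e(a)\Big\}=0
\]
has a solution $u\in W^{1,2}_p((s,s')\times D)$ that equals $G$ on the terminal and lateral boundary. The function $u$ is continuous on the closed cylinder.

By (K.3), applied up to the exit time, $w(e)\le u(s,y_e)+C\epsilon$, where $C$ does not depend on $D$ or $\epsilon$. Let $\hat a(t,y)$ be a Borel maximizer in the equation, extended by a constant outside $D$. By (K.2), this feedback admits a solution for the parameter $e_n$. Applying (K.3) and (K.1) to that solution gives
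\[
w(e_n)\ge u(s,y_{e_n})-C\epsilon-\sup_{\bar D}|G_{e_n}-G_e|-C\|R_n\|_{L^{d+1}((s,s')\times D)},
\]
where
\[
R_n=\sup_a\Big\{|c(\cdot,\mu_{e_n},a)-c(\cdot,\mu_e,a)||\nabla^2u|+|b_{e_n}-b_e|(a)|\nabla u|+|F_{e_n}-F_e|(a)\Big\}.
\]
The functions $R_n$ tend to zero in measure and are dominated by a fixed function in $L^{d+1}$. Hence $\liminf w(e_n)\ge w(e)-2C\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:value} under (V.4)]
Fix $\epsilon>0$. As in Lemma \ref{le:closed}, $J$ is uniformly within $\epsilon$ of $\E^P[\int F\,d\Lambda+G]$, where $F(t,x,\mu,a)$ is bounded, continuous and progressive, and $G(x,\mu,\nu)$ is bounded and continuous. The contribution of $f_2$ is included in $G$. Put $N=1+T\sup|F|+\sup|G|$. Choose a continuous progressive $\tilde b$ with $|\tilde b|\le\sup|b|$ and $[b-\tilde b]$ small.

Take a grid $0=t_0<\dots<t_n=T$, and let $\hat x$ be the piecewise linear interpolation of $x$ on it. For $t\in[t_k,t_{k+1})$ put
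\[
b'(t,x,\mu,a)=\tilde b(t_k,\hat x,\mu,a),\qquad F'(t,x,\mu,a)=F(t_k,\hat x,\mu,a).
\]
These depend on $x$ only through $x_{t_0},\dots,x_{t_k}$. Put also $G'=G(\hat x,\mu,\nu)$. Since $\Q$ is tight, for a fine grid the reward changes by at most $\epsilon$ on $\K$, and $[b-b']$ remains small.

Apply Lemma \ref{le:girsanov} with $\vartheta=\sigma^{-1}(b'-b)$. It matches $\RR(\mu)$ bijectively with the admissible set for the drift $b'$. If $[b-b']$ is small enough, each law moves by at most $\epsilon/N$ in total variation. So the value $V'$ of the problem with data $(b',c,F',G')$ satisfies $|V-V'|\le3\epsilon$.

Let $w_n(\mu,\nu,y_0,\dots,y_n)=G'$. Define $w_k(\mu,\nu,y_0,\dots,y_k)$ backward as the value of the problem on $[t_k,t_{k+1}]$ started at $y_k$, with data $(b',c,F')$ and terminal reward $w_{k+1}(\mu,\nu,y_0,\dots,y_k,\cdot)$. By Lemma \ref{le:oneperiod}, each $w_k$ is bounded and continuous. Moreover
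\[
V'(\mu,\nu)=\int w_0(\mu,\nu,y)\lambda_0(dy).
\]
The inequality $\le$ follows by conditioning at the grid times. The inequality $\ge$ follows by concatenating Borel selections of optimal one-period laws; see \cite[Sections 6.1 and 12.1]{SV}. Thus $V'$ is continuous, and $V$ is a uniform limit of continuous functions.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

\begin{proof}[Proof of (i)]
Let $\Gamma(\mu,\nu)\subset\RR(\mu)$ be the set of optimal laws. By Lemma \ref{le:closed} and Proposition \ref{pr:value}, $\Gamma$ has nonempty convex values and a closed graph. In particular, the union $\K^*$ of its values is compact.

For $P\in\K^*$ define
\[
q^P_t=\E^P\big[\Lambda_t\circ\kappa(t,X,\cdot)^{-1}\big],\qquad\Phi(P)=\big(P\circ X^{-1},\,\delta_{q^P_t}(dq)dt\big)\in\Q\times\M .
\]
We claim that $\Phi$ is continuous on $\K^*$. Let $P_n\to P$ in $\K^*$. By Skorokhod's theorem, realize these laws by $(X^n,\Lambda^n)\to(X,\Lambda)$ a.s. By Lemma \ref{le:pure}(b), there is a $B$-valued process $(k_t)$ with $\kappa(t,X,a)=k_t$ for $\Lambda$-a.e. $(t,a)$. Write $d_B$ for the metric of $B$ and $W_1$ for the Wasserstein distance. Then
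\[
\int_0^TW_1(q^{P_n}_t,q^P_t)\,dt\le\E\int d_B\big(\kappa(t,X^n,a),k_t\big)\Lambda^n(dt,da).
\]
Since $\kappa$ is continuous, we may replace $X^n$ by $X$ with a vanishing error. The resulting integrand is Borel in $t$ and continuous in $a$. So the right side tends to $\E\int d_B(\kappa(t,X,a),k_t)\Lambda(dt,da)=0$, which proves the claim.

The formula for $\Phi$ is not continuous on all of $\K$ in general. However, $\Q\times\M$ is a convex subset of a locally convex space. By Dugundji's theorem \cite{Du}, the restriction of $\Phi$ to $\K^*$ has a continuous extension $\tilde\Phi:\K\to\Q\times\M$. The Kakutani--Fan--Glicksberg theorem \cite[Corollary 17.55]{AB} gives a point $P\in\Gamma(\tilde\Phi(P))$.

This $P$ lies in $\K^*$, so $\tilde\Phi(P)=\Phi(P)$. Thus $P$ is optimal for $(\mu,q)=(P\circ X^{-1},q^P)$. By Lemma \ref{le:pure}, $P^\alpha$ is also optimal and satisfies \eqref{eq:cons}.
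\end{proof}

\begin{proof}[Proof of (ii)]
Here $\M$ is a single point, which we omit from the notation. Put
\[
\Gamma'(\mu)=\{P\in\RR(\mu):J(\mu,P)\ge\underline V(\mu)\}.
\]
By Lemma \ref{le:closed}, $\Gamma'$ has nonempty convex values and a closed graph. So the correspondence $P\mapsto\Gamma'(P\circ X^{-1})$ has a fixed point in $\K$. Lemma \ref{le:pure}(a) turns it into a guarded solution.
\end{proof}

\subsection{Proofs of Theorem \ref{th:markov} and Corollary \ref{co:CL}}\label{se:special}

\begin{proof}[Proof of Theorem \ref{th:markov}]
Put $\theta=\sigma^{-1}b$. Condition (S.1) is clear, and (S.2) follows from (K.2) and the definition of $\Q_\delta$. The moments of $\|X-X_0\|$ are bounded on $\Q_\delta$, so (S.3) holds with $\psi=C(1+\|x\|^p)$ and a constant $\Sigma$. Condition (E) follows from Lemma \ref{le:lusin} and (K.1). For the same reason, and by (K.2), Borel feedbacks $\beta(t,x_t)$ are regular.

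Cases (a) and (c) are (V.4), case (b) is (V.1), and case (d) is (V.2). So Theorem \ref{th:main} gives every assertion except the one about a Borel terminal reward.

Suppose now that $\sigma$ is uncontrolled and uniformly H\"older in $y$. The driftless equation is well posed \cite[Theorem 7.2.1]{SV}. Its transition density has a Gaussian upper bound whose constants depend only on $d$, $\delta$, $T$ and the H\"older bounds \cite{MPZ}. By Lemma \ref{le:girsanov}, there is a constant $C$ such that every attainable state law $m$ satisfies
\[
m(x_T\in D)\le C\rho(D)^{1/2}\quad\text{for all Borel }D,\qquad\text{where }\rho=\lambda_0*N(0,CI).
\]
Replace $\Q_\delta$ by the set of its elements that satisfy this inequality. This set is convex. It is closed because it suffices to test open sets $D$. Assumptions (S) and (V.2) still hold, and the running data remain quasi-continuous. Lemma \ref{le:lusin} with $\pi(x)=x_T$ shows that $g$ is quasi-continuous. Apply Theorem \ref{th:main}(i).
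\end{proof}

\begin{proof}[Proof of Corollary \ref{co:CL}]
Null sets of $dt\otimes\X$ play no role, so we may assume that $\theta$ is bounded everywhere. We may also take $B=\kappa(A)$. Following \cite{CL}, let $\Q$ be the set of laws $m\sim\X$ whose density $D$ satisfies
\[
\int(D^2+D^{-1})\,d\X\le C .
\]
For large $C$, Lemma \ref{le:girsanov} gives (S.2). These densities form a convex, bounded and closed subset of $L^2(\X)$, which is therefore weakly compact. On $\Q$, the weak topology of $L^2(\X)$ is finer than $\tau_\psi$, and $\tau_\psi$ is finer than weak convergence. By compactness the three topologies coincide.

The laws in $\Q$ are uniformly absolutely continuous with respect to $\X$, and $\int\psi\,dm$ is bounded on $\Q$. This gives (S.3), with a multiple of $\psi$ and with $\Sigma=|\sigma|^2$. It also gives (E), by Lemma \ref{le:lusin} with $\pi(t,x)=(t,x_{\cdot\wedge t})$, and with $\pi(x)=x$ for $g$. Condition (V.1) holds, and (C.1) follows from Lemma \ref{le:convex}.

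The proof of Theorem \ref{th:main} used (C.2) only through Lemma \ref{le:pure}(b), so we verify that conclusion directly. Fix $(\mu,\nu)$. As in \cite[Section 7]{CL}, solve under $\X$ the Lipschitz BSDE
\[
dY_t=-\Big(\max_ah_t(a)+\int f_2\,d\nu_t\Big)dt+Z_t\cdot dW_t,\qquad Y_T=g(X,\mu),
\]
where $h_t(a)=f_1(t,X,\mu,a)+Z_t\cdot\theta(t,X,\mu,a)$. The process $Z$ is a progressive function of $X$. Girsanov's theorem gives, for every $P\in\RR(\mu)$,
\[
J(\mu,\nu,P)=\E[Y_0]-\E^P\int\Big(\max_{a'}h_t(a')-h_t(a)\Big)\Lambda(dt,da).
\]
A measurable maximizer makes the last term vanish. Thus $P$ is optimal exactly when $\Lambda_t$ is concentrated on $A(t,X,\mu,Z_t)$ a.e. If $P$ is optimal, so is $P^\alpha$, and both controls are concentrated on these sets. Since $\kappa$ is constant on each of them, Lemma \ref{le:pure}(b) holds.

We obtain a solution in the sense of Definition \ref{de:sol}, with a strict feedback $\alpha$. Every control that is admissible in \cite{CL} induces an element of $\RR(\mu)$ with the same reward. So $\mu$ and the flow of laws of $\alpha(t,X)$ form a solution in the sense of \cite{CL}.
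\end{proof}

\section{Proof of the nonexistence theorem}\label{se:counter}

\subsection{Interaction through the controls}
The idea of tying the frequency of an oscillation to the distance from a target comes from counterexamples for static games with a continuum of players \cite{KRS}.

\begin{proof}[Proof of Theorem \ref{th:counter}(i)]
Take $T=1$, $X_0=0$, $A=[-1,1]^2$, $\sigma=I$, $b=a$, $f_1=g=0$ and $\kappa(a)=a$. Write $m_t=\int x_t\,\mu(dx)$ and $\bar q=\int a\,q(da)$. Put
\[
\epsilon=\epsilon(\mu)=\frac14\min\Big(1,\int_0^1\big|m_t-(0,t/2)\big|\,dt\Big).
\]
Let $f_2(t,x,\mu,q)=x_t\cdot F(t,\mu,q)$, where
\[
F(t,\mu,q)=\big(\epsilon\sin(t/\epsilon)-\epsilon\bar q^{\,1},\ (\bar q^{\,1})^2-\bar q^{\,2}\big),
\]
and the first component is zero when $\epsilon=0$.

With $\psi=1+\|x\|$, the function $F$ is bounded and sequentially continuous in $(\mu,q)$. The sets of maximizers of the Hamiltonian are faces of the square, so they are convex. All the hypotheses of \cite[Theorem 3.5]{CL} hold. That theorem, like ours, allows the data at time $t$ to depend on the whole law $\mu$.

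Suppose $(\mu,q)$ is a solution. Put $F_t=F(t,\mu,q_t)$ and $Z_t=\int_t^1F_sds$. Both are deterministic, and a control $\alpha$ earns $\int_0^1Z_t\cdot\E[\alpha_t]\,dt$. Optimality and consistency give $\dot m_t=\bar q_t$, and $\bar q^{\,i}_t=\operatorname{sign}Z^i_t$ for a.e. $t$ with $Z^i_t\ne0$.

By the form of $F$, it follows that $Z^i_tF^i_t\le0$ for $i=1,2$. Hence
\[
\frac d{dt}|Z_t|^2=-2Z_t\cdot F_t\ge0 .
\]
Since $Z_1=0$, we get $Z\equiv0$, and so $F_t=0$ a.e.

If $\epsilon=0$, then $\bar q_t=(0,1/2)$ a.e. This gives $F^2_t=-1/2$, a contradiction.

If $\epsilon>0$, then $\dot m_t=(\sin(t/\epsilon),\sin^2(t/\epsilon))$ a.e., and so
\[
m_t-(0,t/2)=\Big(\epsilon\big(1-\cos(t/\epsilon)\big),\ -\frac\epsilon4\sin(2t/\epsilon)\Big).
\]
This vector has length at most $9\epsilon/4$. The definition of $\epsilon$ now gives $\epsilon\le9\epsilon/16$, again a contradiction.
\end{proof}

The gap in \cite{CL} is in the fixed point result, Proposition 7.4 of that paper. Its proof takes the range of an upper hemicontinuous correspondence to be compact, which requires compact values. The set of optimal controls is closed in $L^1$ but need not be compact. When $Z\equiv0$ above, it contains every control.

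\subsection{Borel functions of the path}

\begin{proof}[Proof of Theorem \ref{th:counter}(ii)]
Take $T=1$, $X_0=0$, $A=[-1,1]$, $b=a$, $f_1=-a^2/2$ and $f_2=0$. Let
\[
\sigma^2=1+r(\mu),\qquad r(\mu)=\min\Big(1,\Big(\int x_1\,\mu(dx)\Big)^+\Big).
\]
Put $g(x)=x_1$ if the dyadic quadratic variation of $x$ on $[0,1]$ exists and equals $1$, and $g(x)=-x_1$ otherwise.

If $r(\mu)=0$, then $g(X)=X_1$ a.s. under every control. The only optimal control is $\alpha\equiv1$, and its state law has $r=1$. If $r(\mu)>0$, then $g(X)=-X_1$ a.s. under every control. The only optimal control is $\alpha\equiv-1$, and its state law has $r=0$. Neither case is consistent.
\end{proof}

\subsection{Failure of weak uniqueness}

\begin{proof}[Proof of Theorem \ref{th:counter}(iii)]
Let $y_0$ be the common starting point. Choose $G\in C_c^\infty(\R^d)$ such that the two solutions give different values to $\E[G(X_T)]$. Let $c_n$ be mollifications of $c^0$ with $c_n\to c^0$ a.e. Let $u_n$ be the bounded smooth solution of
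\[
\partial_tu_n+\tfrac12\mathrm{tr}(c_n\nabla^2u_n)=0,\qquad u_n(T,\cdot)=G .
\]
Uniformly in $n$, we have $|u_n-G|\le C(T-t)$, and $u_n\to0$ as $|y|\to\infty$. The $u_n$ are also locally H\"older for $t<T$, uniformly in $n$, by the Krylov--Safonov estimate \cite{KS}. Passing to a subsequence, we may assume that $u_n\to u$ uniformly on $[0,T]\times\R^d$.

Put $v=u(0,y_0)$. After changing the sign of $G$ if necessary, one of the two solutions has $\E[G(X_T)]=v+2\eta$ with $\eta>0$. Discard finitely many terms so that $\|u_n-u\|_\infty<\eta/6$ for all $n$.

We now join $c_n$ to $c_{n+1}$. For $\epsilon_n>0$ and $s\in[0,T+\epsilon_n]$, put
\[
c_{n,s}=\zeta c_{n+1}+(1-\zeta)c_n,\qquad\zeta(t)=\min\big(1,(s-t)^+/\epsilon_n\big).
\]
This equals $c_n$ for $s=0$ and $c_{n+1}$ for $s=T+\epsilon_n$, and it is Lipschitz in $y$. Let $X$ be the driftless diffusion started at $y_0$ with matrix $c_{n,s}$. The process $u_n(t,X_t)$ is a martingale after time $s$. Before time $s$, the process $u_{n+1}(t,X_t)$ has a drift only on $[s-\epsilon_n,s]$. Hence
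\[
|\E[G(X_T)]-v|\le\|u_n-u_{n+1}\|_\infty+\|u_{n+1}-u\|_\infty+C\epsilon_n\|\nabla^2u_{n+1}\|_\infty<\eta
\]
for all $s$, provided $\epsilon_n$ is small enough.

Concatenate these paths into a family $(c^r)_{0<r\le1}$, traversing the $n$th path as $r$ decreases from $2^{1-n}$ to $2^{-n}$. Then $r\mapsto c^r(t,y)$ is continuous on $(0,1]$, and $c^r\to c^0$ a.e. as $r\to0$.

Consider the game with $X_0=y_0$, a single action, $b=f_1=f_2=0$, $g=G(x_T)$, and $\sigma=(c^{r(\mu)})^{1/2}$, where
\[
r(\mu)=\min\Big(1,\Big(\int G(x_T)\,\mu(dx)-v-\eta\Big)^+\Big).
\]
It satisfies (M) and (C). Suppose $\mu$ is a solution. If $r(\mu)>0$, then $\int G(x_T)d\mu<v+\eta$, which forces $r(\mu)=0$. If $r(\mu)=0$, then optimality gives $\int G(x_T)d\mu\ge v+2\eta$, which forces $r(\mu)>0$.
\end{proof}

In this game the player's only choice is among weak solutions. Theorem \ref{th:main}(ii) shows that some such choice must be involved, since a guarded solution does exist.

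\section{Conclusions}
Discontinuous data are compatible with a volatility that depends on both the control and the population. The counterexamples show that regularity along the path, stability of the state equation, and a condition on ties between actions cannot simply be dropped.

Some questions are not settled here. For uncontrolled uniformly elliptic volatilities, Theorems \ref{th:markov}(d) and \ref{th:counter}(iii) identify weak uniqueness as the right condition. For controlled volatilities in dimension $d\ge2$, we have only the sufficient conditions in (V). We also do not know whether guarded solutions exist when the players interact through their controls.

\end{document}
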